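\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\D}{\mathfrak D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[An intermediate value theorem for curvature]{An intermediate value theorem for scalar and boundary mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for two functions $K$ and $H$ to be the scalar curvature and the boundary mean curvature of a conformal metric: the pair must lie between the curvatures of two conformal metrics, which need not be ordered. On three-manifolds other than the ball we prove this for $K\equiv-6$ and every smooth $H$ that is not identically $1$ on a boundary component. We also prove it for generic $K$ and $H$ of arbitrary sign, assuming in positive conformal classes that the outer normal derivative of $K$ is non-positive. If $K\le0$ and this derivative is negative, the criterion holds for generic $H$ in every dimension and every conformal class. The main step is to bound the volume of a solution by its energy. In dimension three we do so even when the curvatures are those of a horosphere on an open part of the boundary.
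\end{abstract}

\maketitle

\section{Introduction}

Kazdan and Warner \cite{KW} asked which functions are scalar curvatures of metrics in a given conformal class. For closed three-manifolds not conformal to the round sphere, their results and those of Escobar and Schoen \cite{ES} can be summarized as follows: a function is realized if and only if it lies between the scalar curvatures of two conformal metrics. In this paper we prove a counterpart of this statement for manifolds with boundary.

Let $(M,g)$ be a compact connected manifold of dimension $n\ge3$ with non-empty boundary and outer unit normal $\eta$. We write $S_g$ and $H_g$ for the scalar curvature and the (averaged) mean curvature. By \cite[Lemma 1.1]{E1} we may, and always do, choose $g$ in its conformal class so that $H_g=0$ and $S=S_g$ is positive, zero or negative. Smooth functions $K$ and $H$ are the curvatures of $u^{\frac4{n-2}}g$ exactly when $u>0$ solves
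\begin{equation}\label{eq}
\begin{cases}
-\frac{4(n-1)}{n-2}\Delta u+Su=Ku^{\frac{n+2}{n-2}}&\text{in }M,\\[2pt]
\frac2{n-2}\de_\eta u=Hu^{\frac n{n-2}}&\text{on }\de M.
\end{cases}
\end{equation}

For constant $K\ge0$ and constant $H$, existence is studied in \cite{E1,HL,CRS}; see \cite{GKMW} for recent results on compactness. For variable data, the analogue of the Escobar--Schoen theorem with $K\equiv0$ is due to Escobar \cite{E2}. Positive $K$ in dimension three is considered in \cite{DMO} on the half sphere, in \cite{OA} for $H=0$ and umbilic boundary, and in \cite{Z} from the point of view of blow-up. Perturbative results on the ball are in \cite{ALM}, and the case $K\le0$, $H\le0$ is characterized in \cite{ST}.

Where $K<0<H$ the two nonlinear terms compete. This regime was studied on surfaces in \cite{LMR,LRR}, and for $n\ge3$ by Cruz-Bl\'azquez, Malchiodi and Ruiz \cite{CMR}, whose work is our starting point. They showed that it is governed by the function
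\[
\D_n=\sqrt{n(n-1)}\,H/\sqrt{|K|},
\]
which equals $1$ on horospheres. For $K<0$ and $\D_n<1$ they solved \eqref{eq} by minimization if $S<0$, or if $S=0$ and $\int_{\de M}H>0$. They also found a mountain-pass solution when $n=3$, $S=0$, $K<0$, $\int_{\de M}H<0$, $\max\D_n>1$ and $1$ is a regular value of $\D_n$. For $S>0$ and constants $K<0$, $\D_n>1$, Almaraz and Wang \cite{AW} proved a priori estimates in dimension three and conjectured existence.

\medskip

We show that in a wide range of situations solvability is decided by the following condition, which is obviously necessary:
\begin{equation}\tag{C}\label{C}
\text{there are metrics $g_\pm$ conformal to $g$ with}\quad
S_{g_-}\le K\le S_{g_+},\quad H_{g_-}\le H\le H_{g_+}.
\end{equation}
Thus \eqref{eq} is required to have a positive subsolution and a positive supersolution. \emph{No ordering between them is assumed}, so the classical method does not apply. Non-ordered sub- and supersolutions go back to Amann, Ambrosetti and Mancini \cite{AAM}, who treated bounded nonlinearities; see also \cite{FT}.

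Our first result needs no genericity assumption.

\begin{theorem}\label{t:const}
Let $n=3$ and suppose that $M$ is not conformal to the ball. Let $K\equiv-6$, and let $H$ be any smooth function that is not identically $1$ on any component of $\de M$. Then \eqref{eq} has a positive solution if and only if \eqref{C} holds.
\end{theorem}

This is a special case of a theorem for curvatures of arbitrary sign. On $\de M$ put $\Phi=K+n(n-1)H^2$ and, with $\nabla^T$ the tangential gradient,
\[
\cZ=\{H\ge0\}\cap\big(\{\Phi=0,\ \nabla^T\Phi=0\}\cup\{K=0,\ \nabla^TK=0\}\big).
\]
If $K<0$, this is the set of critical points of $\D_n$ at level $1$.

\begin{definition}
The pair $(K,H)$ is \emph{admissible} if $\cZ=\emptyset$. When $n=3$ it is also called admissible if $K<0$ and $\de_\eta K\ge0$ on a neighborhood of $\cZ$ in $\de M$, and $\cZ$ contains no component of $\de M$.
\end{definition}

By Sard's theorem $\cZ=\emptyset$ for an open dense set of pairs. Indeed, for any $(K,H)$ this holds after adding almost any constant to $K$.

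\begin{theorem}\label{t:three}
Let $n=3$ and let $(K,H)$ be admissible. If $S>0$, suppose also that $M$ is not conformal to the ball and that $\de_\eta K\le0$. Then \eqref{eq} has a positive solution if and only if \eqref{C} holds.
\end{theorem}

\begin{theorem}\label{t:all}
Let $n\ge3$, with $S$ of any sign. Suppose that $K\le0$, $\de_\eta K<0$ and $\cZ=\emptyset$. Then \eqref{eq} has a positive solution if and only if \eqref{C} holds.
\end{theorem}

The proof gives the following explicit conditions.

\begin{corollary}\label{c:explicit}
Under the hypotheses of any of these three theorems, suppose that
\begin{equation}\label{B}
K>0\ \text{ somewhere in $M$,\quad or}\quad \sqrt{n(n-1)}\,H>\sqrt{|K|}\ \text{ somewhere on $\de M$}.
\end{equation}
If $S>0$, or if $S=0$ and $\int_{\de M}H<0$, then \eqref{eq} has a positive solution.
\end{corollary}

For example, let $M^3$ have connected boundary and $S>0$, and not be conformal to the ball. Then \emph{every} smooth $H$ with $\max H>1$ is the mean curvature of a conformal metric of scalar curvature $-6$. Constant data in Corollary \ref{c:explicit} give the three-dimensional case of the conjecture in \cite{AW} (on the ball the solutions are explicit). The mountain-pass theorem of \cite{CMR} is the case $n=3$, $S=0$, $K<0$, $\cZ=\emptyset$.

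Condition \eqref{C} is not always sufficient. On the unit ball take $K=-n(n-1)$ and $H=3+x_1$. Geodesic balls of hyperbolic space provide $g_\pm$, but the Kazdan--Warner identity $\int\langle\nabla^TH,\nabla^Tx_1\rangle u^{\frac{2(n-1)}{n-2}}=0$ rules out a solution. So the ball must be excluded in Theorems \ref{t:const} and \ref{t:three}, and $\de_\eta K\le0$ would not suffice in Theorem \ref{t:all}. We do not claim that the other hypotheses are optimal. The sign of $\de_\eta K$ enters Theorem \ref{t:three} because it affects the energy of a boundary bubble at the same order as the mass. For $S<0$ the criterion is elementary, so the content of the theorems lies in the case $S\ge0$.

\medskip

To describe the proofs, set
\[
s=\tfrac{n-2}{4(n-1)}S,\qquad k=\tfrac{n-2}{4(n-1)}K,\qquad h=\tfrac{n-2}2H,\qquad 2^*=\tfrac{2n}{n-2},\qquad 2^\sharp=\tfrac{2(n-1)}{n-2}.
\]
Then $\Phi$ is a positive multiple of $k/2^*+h^2/2$. As in \cite{CMR}, we solve approximate problems
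\begin{equation}\label{eqi}
-\Delta u+su=k_iu^{p_i-1}\ \text{ in }M,\qquad \de_\eta u=h_iu^{q_i-1}\ \text{ on }\de M,\qquad q_i=1+\frac{p_i}2,
\end{equation}
where $p_i\le2^*$, $p_i\to2^*$, and $k_i\to k$, $h_i\to h$ in $C^2$. Their energy is
\[
I_i(u)=\frac12\int_M(|\nabla u|^2+su^2)-\frac1{p_i}\int_Mk_iu^{p_i}-\frac1{q_i}\int_{\de M}h_iu^{q_i},
\]
and $I$ denotes the functional with data $k,h,2^*,2^\sharp$. Near a horosphere the terms of $I_i$ are large and cancel. The main difficulty is therefore the following estimate.

\begin{theorem}\label{t:bound}
Let $S\ge0$, let $(K,H)$ be admissible, and suppose that $\de_\eta k_i\ge0$ on a fixed neighborhood of $\cZ$. If $u_i$ are positive solutions of \eqref{eqi} with $\sup_iI_i(u_i)<\infty$, then $(u_i)$ is bounded in $H^1(M)$.
\end{theorem}

The normal and tangential domain-variations that we use come from \cite[Section 7]{CMR}. There they are applied, in dimension three, to a limit measure, after an analysis of isolated simple blow-ups. We use them quantitatively instead. One variation writes the energy, up to errors, as a Dirichlet integral which near the boundary contains only the \emph{tangential} derivatives. A covering argument then shows that away from $\cZ$ these derivatives control the whole norm. No description of the blow-up points is needed, and this is why $n$ and the signs of the curvatures can be arbitrary.

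Near $\cZ$ this control is lost. For $n=3$ we prove that on most surfaces parallel to $\de M$ a solution is close, at most points, either to zero or to the horosphere profile. The energy is too small to allow transitions between these two states, and this bounds the tangential derivatives. A differential inequality in the normal direction then bounds the volume.

\medskip

Section \ref{s:prel} contains the limit profiles and the integral identities. In Section \ref{s:var} we construct solutions of \eqref{eqi}. Theorem \ref{t:bound} is proved in Section \ref{s:tame} when $\cZ=\emptyset$, and in Section \ref{s:deg} in general. The existence results are deduced in Section \ref{s:end}, and the test functions are estimated in the Appendix.

\medskip
\begin{center}\textbf{Notation}\end{center}

We write $\|\cdot\|$ for the norm of $H^1(M)$. We fix a collar $\de M\times[0,t_0]$ with coordinates $(y,t)$, where $t$ is the distance to $\de M$. In the collar $u_t=\de_tu$, and $\nabla^T$ is the gradient along the level sets of $t$. Outside it we agree that $u_t=0$ and $\nabla^T=\nabla$. Since $\de M$ is minimal, $\dv\de_t=O(t)$. Fermi coordinates at a boundary point are obtained by taking normal coordinates for $y$.

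A \emph{cut-off} is a non-negative $C^3$ function, supported in the collar and independent of $t$ near $t=0$. Constants $C$ do not depend on $i$. We pass to subsequences without comment, and often drop the index from $u_i,p_i,q_i$. Finally,
\[
\alpha=\frac2{p-2},\qquad\sigma=2\alpha+2-n\ge0 .
\]
The scaling $u\mapsto\rho^\alpha u(\rho\,\cdot)$ preserves the nonlinear terms of \eqref{eqi}. It multiplies each of $\int|\nabla u|^2$, $\int u^p$ and $\int_{\de M}u^q$ by $\rho^\sigma$.

\section{Preliminaries}\label{s:prel}

\subsection{The limit profiles and their energy}

Here $K,H$ are constants, $\kappa=K/(n(n-1))$, and $I_0$ is the corresponding Euclidean energy. We recall the classification of \cite{CGS,LZ,CSF}.

\begin{proposition}\label{p:class}
Problem \eqref{eq} on $\R^n_+$ has a positive solution in $L^{2^*}$ if and only if $\kappa>0$, or $\kappa\le0$ and $H>\sqrt{-\kappa}$. Up to dilations and horizontal translations, the solution is
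\begin{equation}\label{bubble}
v(x)=\Big(\tfrac12\sqrt{\kappa+H^2}\,(1+|x|^2)+Hx_n\Big)^{-\frac{n-2}2}.
\end{equation}
On $\R^n$ the interior equation has such a solution if and only if $\kappa>0$. Up to dilations and translations it is given by \eqref{bubble} with $H=0$.
\end{proposition}

We call these solutions \emph{bubbles}. Since $I_0$ is stationary at $v$ under dilations of $(x_1,\dots,x_{n-1})$, in both cases
\begin{equation}\label{tang}
I_0(v)=\frac1{n-1}\int|\nabla^Tv|^2 .
\end{equation}
On $\R^n$ this also equals $\frac1n\int|\nabla v|^2$. Integrate first in the horizontal variables and put $\tau=\sqrt{\kappa+H^2}\,x_n+H$. On the half-space this gives
\begin{equation}\label{E}
I_0(v)=\cE(K,H):=c_n\int_H^\infty(\kappa+\tau^2)^{-\frac{n-1}2}\,d\tau,\qquad c_n>0,
\end{equation}
and on $\R^n$ it gives $\cE(K,-\infty)$. We set $\cE=+\infty$ when there is no bubble. Then $\cE$ is continuous with values in $(0,+\infty]$. For variable curvatures define
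\[
\cE_*=\min\Big\{\min_{\de M}\cE(K,H),\ \min_M\cE(K,-\infty)\Big\}.
\]
This number is finite exactly when \eqref{B} holds. It is then attained by a half-space bubble at a boundary point, or by an entire bubble at an interior point.

\subsection{Domain-variations}

Let $u$ be a positive solution of \eqref{eqi}. Let $X$ be a vector field tangent to $\de M$, and $\lambda$ a function with $\de_\eta\lambda=0$. Testing the equation with $Xu+\lambda u$ gives
\begin{multline}\label{poho}
\int_M\Big[\langle\nabla_{\nabla u}X,\nabla u\rangle+\big(\lambda-\tfrac12\dv X\big)|\nabla u|^2+\big(\tfrac1p\dv(k_iX)-\lambda k_i\big)u^p\Big]\\
+\int_{\de M}\big(\tfrac1q\dv^T(h_iX)-\lambda h_i\big)u^q=\int_M\big(\tfrac12\Delta\lambda+\tfrac12\dv(sX)-\lambda s\big)u^2 .
\end{multline}
Errors will be measured by
\[
\cT=1+\int_M\big(|\nabla^Tu|^2+t^2u_t^2+u^2\big),\qquad
e(\Omega)=\int_\Omega(|\nabla u|^2+u^p)+\int_{\Omega\cap\de M}u^q .
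\]
Given a cut-off $\zeta$, we put
\[
A=\int_M\zeta^2u_t^2,\qquad P=\int_M\zeta^2u^p,\qquad B=\int_{\de M}\zeta^2u^q,\qquad E=A+P+B .
\]

\begin{lemma}\label{l:local}
With $C$ independent of $\zeta$, we have
\begin{gather}
\Big|A-\int_M\zeta^2k_iu^p-\int_{\de M}\zeta^2h_iu^q\Big|\le C_\zeta\cT,\label{L1}\\
\Big|A+\frac2p\int_M\zeta^2k_iu^p\Big|\le C\int_Mt\zeta^2u^p+C_\zeta\cT,\label{L2}\\
B\le q\sqrt{AP}+C_\zeta\sqrt{P\cT}.\label{L3}
\end{gather}
If $\zeta$ is supported within distance $r$ of the origin of a Fermi chart, and $\de_1=\de/\de y_1$, then
\begin{equation}\label{L4}
\Big|\frac1p\int_M\zeta^2\de_1k_i\,u^p+\frac1q\int_{\de M}\zeta^2\de_1h_i\,u^q\Big|\le CrE+C_\zeta\big(\cT+e(\supp\de_1\zeta)\big).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{L1} take $X=0$ and $\lambda=\zeta^2$ in \eqref{poho}.

For \eqref{L2} take $X=\zeta^2t\de_t$ and $\lambda=\frac1pt\,\de_t(\zeta^2)$. The terms containing $\zeta_tu^p$ cancel. The terms $\zeta_tu_t^2$ and $t|u_t||\nabla^Tu|$ contribute at most $C_\zeta\cT$, because $\zeta_t=0$ near $\de M$.

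For \eqref{L3} apply the divergence theorem to $\zeta^2u^q\de_t$, and recall that $q-1=p/2$.

For \eqref{L4} take $X=\zeta^2\de_1$ and $\lambda=0$. The Lie derivative of $g$ along $\de_1$ is purely tangential, so the first term of \eqref{poho} is at most $C_\zeta\cT$ in absolute value. Moreover $\dv\de_1=O(r)$.
\end{proof}

The next identity is a version of \eqref{tang} on $M$. Fix a smooth non-increasing function $\chi_0$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$, with $|\tau\chi_0'(\tau)|\le1$. For a smooth $\chi_1:\de M\to[0,1]$ and a small $\delta>0$ let
\[
\chi=\chi_1(y)\chi_0(t/\delta),\qquad\psi=\de_t(t\chi),\qquad\gamma=\frac12-\frac1p,\qquad\theta=\frac{p-2}{p+2}\le\frac12 .
\]
Note that $-1\le\psi\le\chi$. Hence $1+\theta\psi\ge\frac12$ and $1-\psi\ge1-\chi$.

\begin{lemma}\label{l:energy}
We have
\begin{multline}\label{energy}
I_i(u)=\gamma\int_M\big[(1+\theta\psi)|\nabla^Tu|^2+(1-\psi)u_t^2+su^2\big]\\
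-\frac\theta p\int_M\chi\,t\,\de_tk_i\,u^p-\frac\theta p\int_{\de M}(1-\chi)h_iu^q+\mathcal R,
\end{multline}
where, with $C$ independent of $\chi$,
\[
|\mathcal R|\le C\int_M\big[t\chi|\nabla^Tu|^2+t^2\chi(|\nabla u|^2+u^p)+t|\nabla^T\chi||\nabla u|^2\big]+C_\chi\int_{\supp\chi}u^2 .
\]
\end{lemma}

\begin{proof}
Take $X=\theta\chi t\de_t$ and $\lambda=(1+\theta\psi)/p$, and subtract \eqref{poho} from $I_i(u)$. We have $\dv X=\theta\psi+O(t^2\chi)$ and
\[
\langle\nabla_{\nabla u}X,\nabla u\rangle=\theta\psi u_t^2+\theta t\,u_t\langle\nabla^T\chi,\nabla^Tu\rangle+O(t\chi)|\nabla^Tu|^2 .
\]
The stated coefficients follow from $\theta(1-\gamma)=\gamma$ and $(1+\theta)/p=1/q$.
\end{proof}

\section{The variational scheme}\label{s:var}

Non-negative weak solutions of \eqref{eq} or \eqref{eqi} are either zero, or smooth and positive, by \cite{Ch} and the maximum principle. We begin with two standard facts; compare \cite[Theorem I.2.4]{StB}.

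\begin{lemma}\label{l:order}
\emph{(i)} If \eqref{eq} has a positive supersolution (subsolution) which is not a solution, then it has one for which both inequalities are strict everywhere.

\emph{(ii)} Let $0\le\underline u\le\overline u$ be a subsolution and a supersolution, where $\overline u\equiv+\infty$ is allowed. A minimizer of $I$ on $\{\underline u\le u\le\overline u\}$ is a weak solution. The same holds for $I_i$.
\end{lemma}

\begin{proof}
(i) Let $w$ be the given function, with residuals $f=-\Delta w+sw-kw^{2^*-1}$ and $b=\de_\eta w-hw^{2^\sharp-1}$. Solve $(-\Delta+L)\phi=f$, $(\de_\eta+L)\phi=b$. Then $\phi$ has the sign of the residuals and never vanishes. The residuals of $w-\e\phi$ are $(1-\e)f+\e(L+O(1))\phi$ and $(1-\e)b+\e(L+O(1))\phi$. Take $L$ large and then $\e$ small.

(ii) Write $I$ as $\frac12\|u\|^2$ minus integrals of functions of $(x,u)$. Outside $[\underline u(x),\overline u(x)]$ replace these functions by their tangent lines at the endpoints. Let $\Pi u$ be the truncation of $u$ to the interval. The resulting $C^1$ functional satisfies
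\[
\tilde I(u)\ge I(\Pi u)+I'(\overline u)[(u-\overline u)_+]-I'(\underline u)[(\underline u-u)_+]\ge I(\Pi u).
\]
So the minimizer is a global minimizer of $\tilde I$, and $\tilde I'=I'$ there.
\end{proof}

We also need the trace inequality of \cite[Proposition 3.1]{CMR}, in the following form. Suppose that $k_i<0$, and let $\omega=\sqrt{-2k_i/p}$. Applying the divergence theorem with an extension of $\eta$ of length at most one, we get
\[
\frac1q\int_{\de M}\omega u^q\le\int_M\Big(\frac12|\nabla u|^2-\frac{k_i}pu^p\Big)+C\int_Mu^q\qquad(u\ge0).
\]
Consequently
\begin{equation}\label{coercive}
I_i\text{ is coercive if }k_i<0\text{ and }h_i<\sqrt{-2k_i/p_i}.
\end{equation}

The next lemma is proved in the Appendix.

\begin{lemma}\label{l:path}
Assume $S\ge0$, \eqref{B}, and the hypotheses of Theorem \ref{t:three} or \ref{t:all}. Then there is a continuous path $\Gamma:[0,1]\to H^1(M)$ of non-negative functions with $\Gamma(0)=0$, $I(\Gamma(1))<0$ and $\max_\Gamma I<\cE_*$.
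\end{lemma}

\begin{proposition}\label{p:approx}
Assume the hypotheses of Theorem \ref{t:three} or \ref{t:all}. Suppose that \eqref{eq} has a positive supersolution but no positive solution. Then $S\ge0$. Moreover, for suitable $p_i\nearrow2^*$, $\tau_i\searrow0$ and for $k_i=k-\tau_i$, $h_i=h$, the following hold.
\begin{enumerate}
\item If \eqref{B} fails and \eqref{eq} has a positive subsolution, then \eqref{eqi} has solutions $u_i\ge c>0$ with $I_i(u_i)\le C$.
\item If \eqref{B} holds, then \eqref{eqi} has positive solutions with $0<c\le I_i(u_i)\le\cE_*-c$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{l:order} there is a strict supersolution $\overline u$. The functional $I$ attains its minimum on $\{0\le v\le\overline u\}$, and the only possible minimizer is $0$. Testing with small constants shows that $S<0$ is impossible. Every minimizing sequence converges weakly to $0$, and then strongly, so
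\begin{equation}\label{gap}
\inf\{I(v):0\le v\le\overline u,\ \|v\|\ge r\}>0\qquad\text{for every }r>0 .
\end{equation}

(1) A strict subsolution $\underline u$ is a subsolution of \eqref{eqi} for large $i$. Since \eqref{B} fails, \eqref{coercive} applies. As $p_i<2^*$, the functional $I_i$ has a minimizer $u_i$ on $\{u\ge\underline u\}$. It is a solution, and $I_i(u_i)\le I_i(\underline u)\le C$.

(2) Extend $I_i$ to $H^1(M)$ as $I_i(u_+)+\frac12\|u_-\|^2$. This is a $C^1$ functional whose critical points are non-negative. We claim that for each small $r$ there is $c>0$ such that $I_i\ge c$ on $\{\|u\|=r\}$, whenever $(p_i,\tau_i)$ is close to $(2^*,0)$.

Write $u_+=v+z$ with $v=\min(u_+,\overline u)$. Then
\[
I_i(u_+)=I_i(v)+I_i(\overline u+z)-I_i(\overline u).
\]
Since $\overline u$ is a supersolution of \eqref{eqi},
\[
I_i(\overline u+z)-I_i(\overline u)\ge\tfrac12\|z\|^2-C\int_M(z^2+z^{2^*})-C\int_{\de M}(z^2+z^{2^\sharp}).
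\]
As $r\to0$, the measures of $\{z>0\}$ in $M$ and in $\de M$ tend to zero, and so does $\|z\|$. By the H\"older and Sobolev inequalities the right-hand side is at least $\frac14\|z\|^2$ for small $r$. Also $I_i(v)\to I(v)\ge0$ uniformly in $v$. One of $v,z,u_-$ has norm at least $r/3$, so the claim follows from \eqref{gap}.

Take $\Gamma$ from Lemma \ref{l:path} and $r<\|\Gamma(1)\|$. The mountain-pass level of $I_i$ between $0$ and $\Gamma(1)$ lies in $[c,\max_\Gamma I+o(1)]$. We use Struwe's monotonicity trick \cite{St} in the form of \cite[Theorem 1.1]{J}. It states that if $C^1$ functionals $\mathcal A-\lambda\mathcal B$, with $\mathcal A$ coercive and $\mathcal B\ge0$, have mountain-pass geometry with fixed endpoints for $\lambda$ in an interval of $(0,\infty)$, then for almost every such $\lambda$ there is a bounded Palais--Smale sequence at the mountain-pass level.

Fix $p_i<2^*$. Let $\mathcal A$ be the functional with coefficient $k-L$, which is coercive for large $L$ by \eqref{coercive}. Let $\mathcal B=\frac1{p_i}\int_Mu_+^{p_i}$ and $\lambda=L-\tau_i$. For almost every small $\tau_i$ we obtain a bounded Palais--Smale sequence. It converges because the exponents are subcritical, and its limit is the required solution.
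\end{proof}

\section{Estimates away from the degenerate set}\label{s:tame}

In this section and the next, $(u_i)$ is as in Theorem \ref{t:bound}.

\begin{definition}
A point of $\de M$ is \emph{tame} if it has a neighborhood $\Omega$ in $M$ such that $e(\Omega)\le C\cT$ along the sequence.
\end{definition}

\begin{proposition}\label{p:tame}
Let $x_0\in\de M\setminus\cZ$. If $H(x_0)\ge0$ or $K(x_0)\ne0$, then $x_0$ is tame.
\end{proposition}

The identities of Lemma \ref{l:local} do not suffice at points with $\D_n>1$. There we use the fact that one-dimensional solutions cannot be large.

\begin{lemma}\label{l:cover}
Suppose that $K(x_0)<0$ and $\D_n(x_0)>1$. For every $\e>0$ there are cut-offs $\zeta$ with $\zeta(x_0)>0$ and arbitrarily small support such that $B\le\e E+C\cT$ for large $i$.
\end{lemma}

\begin{proof}
In Fermi coordinates at $x_0$ let $Q(y,\rho)=\{y':|y'-y|_\infty\le\rho\}\times[0,\rho]$, with base $\de_0Q$.

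\smallskip
\emph{Claim.} There is $C_0$ with the following property. For each $\Lambda>0$ there are $\e_0,r_0>0$ such that, for $|y|,\rho\le r_0$ and large $i$,
\[
\rho^\sigma e(Q)\le\Lambda,\quad\rho^\sigma\int_Q|\nabla^Tu|^2\le\e_0\qquad\Longrightarrow\qquad\rho^\sigma\int_{\de_0Q}u^q\le C_0 .
\]

Consider a sequence of boxes satisfying the two hypotheses, with $\Lambda$ fixed, $\e_0,r_0\to0$ and $i\to\infty$. The rescaled solutions $v_j$ on $Q_1=Q(0,1)$ are bounded in $H^1$. They converge weakly to a function $v(t)\ge0$ solving
\[
-v''=k(x_0)v^{2^*-1}\ \text{ on }(0,1),\qquad v'(0)=-h(x_0)v(0)^{2^*/2}.
\]
Put $\phi_0=k(x_0)/2^*+h(x_0)^2/2>0$. The first integral of this equation gives $v'^2\ge2\phi_0v(0)^{2^*}$. Hence $v'\le-\sqrt{2\phi_0}\,v(0)^{2^*/2}$ on $(0,1)$. Since $v\ge0$, we get $\sqrt{2\phi_0}\,v(0)^{2^*/2}\le v(0)$. So $v(0)$ is bounded independently of $\Lambda$.

It remains to show that the traces converge strongly. Let $\bar v_j(t)$ be the horizontal average of $v_j$, and $z_j=v_j-\bar v_j$. Then $\bar v_j(0)\to v(0)$, and $z_j,\nabla^Tz_j\to0$ in $L^2$. Extend $z_j$ by reflections and multiply by a fixed compactly supported function. Troisi's inequality \cite{Tr}, $\|z\|_{L^{2^*}(\R^n)}\le C\prod_{l=1}^n\|\de_lz\|_{L^2}^{1/n}$, shows that $z_j\to0$ in $L^{2^*}(Q_1)$. Therefore
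\[
\int_{\de_0Q_1}|z_j|^{2^\sharp}\le C\|z_j\|_{L^{2^*}}^{2^*/2}\|z_j\|_{H^1}\to0,
\]
and the claim follows.

\smallskip
Fix $r\le r_0$. Let $\zeta=(r^2-|y|^2)_+^{n+1}\zeta_0(t)$, where $\zeta_0=1$ on $[0,r]$ and $\zeta_0=0$ beyond $2r$. For $|y|<r$ put $d(y)=(r-|y|)/(2n)$. The values of $\zeta$ on $Q(y,d(y))$ are comparable, with a constant depending only on $n$. Let $\rho(y)$ be the largest $\rho\le d(y)$ such that $\rho^\sigma e(Q(y,\rho))\le\Lambda$. By Besicovitch's theorem, countably many of the boxes $Q(y,\rho(y))$, with overlap bounded in terms of $n$, have bases covering $\{|y|<r\}$.

If $\rho(y)=d(y)$, then $\int_{\de_0Q}\zeta^2u^q\le C\Lambda\rho^{2n+2-\sigma}\le C\Lambda|\de_0Q|$. These boxes contribute a bounded amount to $B$. For the other boxes $\rho^\sigma e(Q)=\Lambda$. Whether or not the second hypothesis of the claim holds, we then have
\[
\int_{\de_0Q}u^q\le\frac{C_0}\Lambda e(Q)+\frac\Lambda{\e_0}\int_Q|\nabla^Tu|^2 .
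\]
Multiply by $\max_Q\zeta^2$ and sum. This gives $B\le C(n)C_0\Lambda^{-1}E+C\cT$, and it suffices to take $\Lambda$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tame}]
Suppose that $x_0$ is not tame. For every cut-off with $\zeta(x_0)>0$ we have $\cT/E\to0$ along a subsequence. Divide the relations of Lemma \ref{l:local} by $E$ and let $i\to\infty$. Then let $\zeta$ run through any sequence of such cut-offs whose supports shrink to $x_0$. The limits $\bar A,\bar P,\bar B\ge0$ of $A/E,P/E,B/E$ have sum one and satisfy
\[
\bar A=k\bar P+h\bar B,\qquad\bar A=-\frac{2k}{2^*}\bar P,\qquad\bar B\le2^\sharp\sqrt{\bar A\bar P},
\]
where $k,h$ are evaluated at $x_0$. It follows that
\begin{equation}\label{limit}
\bar P>0,\qquad k\le0,\qquad h\bar B=2^\sharp\bar A .
\end{equation}
If $k<0$, then $\bar A,\bar B,h>0$ and $h^2\ge\bar A/\bar P=-2k/2^*$, that is, $\D_n(x_0)\ge1$. If $\D_n(x_0)>1$, the cut-offs of Lemma \ref{l:cover} give $\bar B=0$, which is impossible. We have shown that all points with $K>0$, and all points with $K<0$ and $\D_n\ne1$, are tame.

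\emph{Case $K(x_0)<0$, $\D_n(x_0)=1$.} Since $x_0\notin\cZ$, we may choose Fermi coordinates with $\de_1\Phi(x_0)\ne0$. For small $r$ the two points $(\pm r,0,\dots,0)$ are tame. Take $\zeta=\zeta_1(y_1)\zeta_2(y_2,\dots,y_{n-1},t)$, with $\zeta_1'$ supported very near $\pm r$ and $\zeta_2$ very near the origin. Then $e(\supp\de_1\zeta)\le C\cT$, and \eqref{L4} yields
\begin{equation}\label{limit2}
\frac{\de_1k}{2^*}\bar P+\frac{\de_1h}{2^\sharp}\bar B=0 .
\end{equation}
Here $\bar A=h^2\bar P$, so $\bar B=2^\sharp h\bar P$ by \eqref{limit}. Thus $\de_1(k/2^*+h^2/2)=0$ at $x_0$, a contradiction.

\emph{Case $K(x_0)=0\le H(x_0)$.} Now choose coordinates with $\de_1K(x_0)\ne0$. Since $\cZ$ is closed, the points $(\pm r,0,\dots,0)$ are tame by the previous cases. So \eqref{limit2} holds again. But $k=0$ gives $\bar A=\bar B=0$, and hence $\de_1k=0$, a contradiction.
\end{proof}

We now use the bound on the energy. If $H<0$ everywhere, \eqref{energy} with $\chi=0$ bounds $\int_M|\nabla u|^2+\int_{\de M}u^q$, and Theorem \ref{t:bound} follows. So assume that $\{H\ge0\}\ne\emptyset$.

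Choose smooth open sets $V\Subset V'\subset\de M$ containing $\cZ$, and $t_1>0$, such that $\de_\eta k_i\ge0$ on $V'$ and $k<0$ on $\overline{V'}\times[0,t_1]$. If $\cZ=\emptyset$, take both sets empty. The Keller--Osserman bound, followed by the Harnack inequality and Schauder estimates on balls of radius comparable to $t$, gives
\begin{equation}\label{KO}
u\le Ct^{-\alpha},\qquad t|\nabla u|+t^2|\nabla^2u|\le Cu\qquad\text{on }V'\times(0,t_1].
\end{equation}

Choose $\chi_1$ equal to $1$ near $\{H\ge0\}$, and supported so close to this set that each point of $\supp\chi_1\setminus\cZ$ is tame. This is possible by Proposition \ref{p:tame}. The compact set $(\supp\chi_1\setminus V)\cup\supp\nabla\chi_1$ consists of tame points. After decreasing $t_1$, it has an open neighborhood $W\subset\de M$ with
\begin{equation}\label{W}
e(W\times[0,t_1])\le C\cT .
\end{equation}

\begin{proposition}\label{p:global}
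For a sufficiently small fixed $\delta$,
\begin{equation}\label{global}
\cT+\int_M(1-\chi)u_t^2\le C+C\int_{V\times[0,t_1]}u^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\Omega=(V\cup W)\times[0,t_1]$ and let $\delta<t_1$. In \eqref{energy}, the term containing $s$ and the boundary term are non-negative for large $i$.

Over $W$, the terms containing a factor $t$ are at most $C\delta\cT$, by \eqref{W}. Over $V$ we have $-t\,\de_tk_i\ge-Ct^2$, because $\de_\eta k_i\ge0$. Also $t^2(|\nabla u|^2+u^p)\le Cu^2$ there, by \eqref{KO}. The same estimates bound $\int\chi t^2u_t^2$, and clearly $\int t\chi|\nabla^Tu|^2\le\delta\cT$. Hence
\[
\int_M\big[|\nabla^Tu|^2+t^2u_t^2+(1-\chi)u_t^2\big]\le C+C\delta\cT+C_\delta\int_\Omega u^2,
\]
with $C$ independent of $\delta$. Hardy's inequality $\int f^2\,dt\le4\int t^2f'^2\,dt$ in the collar, combined with the Poincar\'e inequality in the interior, gives
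\[
\int_Mu^2\le C\int_M(|\nabla^Tu|^2+t^2u_t^2)+C\int_\Omega u^2 .
\]
So $C\delta\cT$ can be absorbed when $\delta$ is small. Finally $\int_{W\times[0,t_1]}u^2\le C\cT^{2/p}$ by \eqref{W}, and this can be absorbed too.
\end{proof}

If $\cZ=\emptyset$, then \eqref{global} and \eqref{W} bound $\|u_i\|$. This proves Theorem \ref{t:bound} in that case, in every dimension.

\section{The degenerate set for $n=3$}\label{s:deg}

Now let $n=3$ and $\cZ\ne\emptyset$. Thus $p\to6$, $q\to4$ and $\alpha\to\frac12$. We write $dy$ and $\Delta_0$ for the area element and the Laplacian of $\de M$.

\subsection{A bound for the tangential energy}

Every component of $V$ contains a point outside $\cZ$. Otherwise it would be both open and closed, and $\cZ$ would contain a component of $\de M$. Such points are tame. With \eqref{KO}, we obtain an open set $V_0\subset V$ that meets every component of $V$ and satisfies
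\begin{equation}\label{anchor}
\int_{V_0\times[0,t_1]}u^2\le C\cT^{2/p}.
\end{equation}
Put $f(y,U)=\frac34U+k(y,0)U^5$. Its two non-negative zeros correspond to the zero solution and to the horosphere profile.

\begin{lemma}\label{l:slice}
Given $L,\e>0$, there is $C$ such that every $U\in H^1(V)$ with $0\le U\le L$ satisfies
\[
\int_VU^2\le\e\int_V|\nabla U|^2+C\int_Vf(y,U)^2+C\int_{V_0}U^2 .
\]
\end{lemma}

\begin{proof}
Suppose that $U_j$ violates the inequality with $C=j$, and let $\ell_j=\|U_j\|_{L^2}\to\ell$. The functions $U_j/\ell_j$ are bounded in $H^1(V)$. Their limit $z$ has $L^2$ norm one and vanishes on $V_0$. By Fatou's lemma $z(\frac34+k\ell^4z^4)=0$ almost everywhere. So $\ell>0$, and the $H^1$ function $\ell(-4k/3)^{1/4}z$ takes only the values $0$ and $1$. It is constant on each component of $V$, hence zero. This is a contradiction.
\end{proof}

\begin{proposition}\label{p:T}
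The sequence $\cT$ is bounded.
\end{proposition}

\begin{proof}
Suppose that $\cT\to\infty$. On $V'\times(0,t_1]$ put
\[
U=t^\alpha u,\qquad D=t\de_t,\qquad d\nu=t^{-2\alpha}\,dy\,dt .
\]
Then $\int(U^2+|\nabla^TU|^2)\,d\nu\le C\cT$. By \eqref{KO}, $U\le C$ and $|DU|+t|\nabla^TU|+t|\nabla^TDU|\le CU$. We have $t^{2+\alpha}u_{tt}=(D-\alpha)(D-\alpha-1)U$. Using \eqref{KO} again, the equation becomes
\begin{equation}\label{EF}
D^2U-2DU+t^2\Delta_0U+f(y,U)=\big(O(t)+o(1)\big)U,
\end{equation}
where $o(1)\to0$ uniformly as $i\to\infty$.

Three kinds of integrals are $o(\cT)$. First, $\int tU^2d\nu\le C$, so the right-hand side of \eqref{EF}, multiplied by $O(U)$, has integral $o(\cT)$. Second,
\[
\int tU|\nabla^TU|\,d\nu\le C\cT^{1/2}.
\]
Third, if $|F|\le CU^2$, then
\[
\int DF\,d\nu=O(1)+(2\alpha-1)\int F\,d\nu=o(\cT).
\]
There is no boundary term at $t=0$, because $t^{1-2\alpha}U^2=tu^2\to0$ for each fixed $i$.

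Let $\zeta\in C_c^\infty(V')$ be equal to $1$ on $V$. Multiply \eqref{EF} by $\zeta^2DU$ and integrate against $\nu$. The terms $D^2U\,DU$ and $f\,DU$ are of the third kind. The term with $\Delta_0U$ is of the second kind after an integration by parts in $y$. Hence
\[
\int\zeta^2(DU)^2\,d\nu=o(\cT).
\]
Next multiply \eqref{EF} by $\zeta^2f(y,U)$. Since $fD^2U=D(f\,DU)-f_U(DU)^2$, the same argument gives
\[
\int\zeta^2f(y,U)^2\,d\nu=o(\cT).
\]
Apply Lemma \ref{l:slice} for each $t$, integrate against $t^{-2\alpha}dt$, and use \eqref{anchor}. We get $\int_{V\times[0,t_1]}u^2\le C\e\cT+o(\cT)$ for every $\e>0$. This contradicts \eqref{global}.
\end{proof}

\subsection{Proof of Theorem \ref{t:bound}}

By Propositions \ref{p:tame}, \ref{p:global} and \ref{p:T}, the sequence is bounded in $H^1$ outside every neighborhood of $\cZ$. Let $\zeta$ be a cut-off equal to $1$ near $\cZ$ and supported in $V\times[0,t_1)$. By tameness and \eqref{KO}, $e$ is bounded on the part of $\supp\zeta$ outside any neighborhood of $\cZ$. It suffices to bound $E$, so suppose that $E\to\infty$.

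Extend $h$ to the collar independently of $t$. On $\cZ$ we have $k=-3h^2$. So \eqref{L2} and \eqref{L1} give
\[
A=\int_M\zeta^2h^2u^p+o(E),\qquad\int_{\de M}\zeta^2hu^q=4\int_M\zeta^2h^2u^p+o(E).
\]
By the divergence theorem,
\[
2\int_M\zeta^2hu^{p/2}u_t=-\frac2q\int_{\de M}\zeta^2hu^q+o(E).
\]
Expanding the square, we conclude that $z=\zeta u$ satisfies
\begin{equation}\label{square}
\int_M(z_t+hz^{p/2})^2=o(E).
\end{equation}

For $t\in[0,t_1]$ define the slice integrals
\[
m(t)=\int z^q\,dy,\qquad a(t)=\int(|\nabla^Tz|^2+z^2)\,dy,\qquad b(t)=\int(z_t+hz^{p/2})^2\,dy .
\]
The slices are two-dimensional, so $W^{1,1}\subset L^2$. Apply this to $z^{p/2}$. Since $p-2\le q$,
\begin{equation}\label{lady}
\int z^p\,dy\le Ca(t)\int z^{p-2}\,dy\le Ca(t)\big(1+m(t)\big).
\end{equation}
Therefore
\[
-m'=-q\int z^{p/2}z_t\,dy\le b+C\int z^p\,dy\le b+Ca(1+m).
\]
Now $m(t_1)=0$, $\int a\,dt\le C\cT\le C$ and $\int b\,dt=o(E)$. Gronwall's lemma gives $\max m=o(E)$. Thus $B=o(E)$, then $P=o(E)$ by \eqref{lady}, and finally $A=o(E)$ by \eqref{square}. This contradicts $E=A+P+B$. \qed

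\section{Conclusion of the existence proofs}\label{s:end}

\begin{lemma}\label{l:loss}
Let $u_i$ be positive solutions of \eqref{eqi} with $u_i\rightharpoonup0$ in $H^1(M)$ and $I_i(u_i)\ge c>0$. Then $\liminf I_i(u_i)\ge\cE_*$.
\end{lemma}

\begin{proof}
If $\max u_i$ were bounded, the equation would give $\|u_i\|\to0$. So there are maximum points $x_i\to x_0$ with $\rho_i=u_i(x_i)^{-1/\alpha}\to0$. Rescale by $\rho_i$ around $x_i$. By elliptic estimates we obtain in the limit a positive solution $v$, on $\R^n$ or on a half-space, with coefficients frozen at $x_0$. Since $\rho_i^\sigma\le1$, the rescaling does not increase the integrals in $e$. Thus $v\in L^{2^*}$ is a bubble, and $I_0(v)\ge\cE_*$.

Use \eqref{energy} with $\chi_1\equiv1$. As $e(M)\le C$ and $u_i\to0$ in $L^2$,
\[
I_i(u_i)\ge\gamma\int_M\big[(1+\theta\psi)|\nabla^Tu_i|^2+(1-\psi)(\de_tu_i)^2\big]-C\delta-o(1).
\]
The integrand is non-negative. If $x_0\in\de M$, then $\psi=1$ near $x_0$, and $\gamma(1+\theta)\to\frac1{n-1}$. If $x_0$ is interior and $\delta$ is small, then $\psi=0$ near $x_0$, and $\gamma\to\frac1n$. In both cases Fatou's lemma and \eqref{tang} give $\liminf I_i(u_i)\ge I_0(v)-C\delta$. Let $\delta\to0$.
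\end{proof}

\begin{proof}[Proof of Theorems \ref{t:const}, \ref{t:three} and \ref{t:all}]
Theorem \ref{t:const} is contained in Theorem \ref{t:three}, and only the sufficiency of \eqref{C} needs proof. Suppose that \eqref{C} holds and that there is no positive solution.

Proposition \ref{p:approx} shows that $S\ge0$ and provides solutions $u_i$ with energy bounded above. Since $\de_\eta k_i=\de_\eta k$, Theorem \ref{t:bound} applies. A weak limit of $(u_i)$ is a non-negative solution of \eqref{eq}, so it is zero. In case (1) of the proposition this contradicts $u_i\ge c$. In case (2) it contradicts Lemma \ref{l:loss}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:explicit}]
When \eqref{B} holds, the preceding proof uses only the supersolution. If $S>0$, solve $-\Delta w+sw=1$, $\de_\eta w=1$. Then $\e w$ is a positive supersolution for small $\e$.

If $S=0$ and $\int_{\de M}h<0$, there is $c>0$ for which $-\Delta w=c$, $\de_\eta w=h+c$ is solvable. Then $\e+\e^{2^\sharp-1}w$ is a positive supersolution for small $\e$.
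\end{proof}

\section{Appendix: proof of Lemma \ref{l:path}}

Let $\cE_*$ be attained at $x_0$ by the bubble $v$ in \eqref{bubble}, and let $I_0$ have its coefficients frozen at $x_0$. We use the functions
\[
w=c\,(1+|x|^2+2\beta x_n)^{-\frac{n-2}2},\qquad c\ge0,\quad\beta>-1,
\]
on $\R^n_+$. If $x_0$ is interior, we take $\beta=0$ and work on $\R^n$.

\medskip
\emph{Step 1: the model path.} There is a compact path of parameters $(c,\beta)$ which starts at $w=0$, ends where $I_0<0$, and satisfies $I_0(w)\le\cE_*$ with equality only at $w=v$.

If $K(x_0)>0$, take a long segment of the ray $\tau v$. Indeed, $\tau^{-1}\frac d{d\tau}I_0(\tau v)$ is a concave quadratic polynomial in $\tau^{2^\sharp-2}$, positive at $0$ and vanishing at $\tau=1$.

If $K(x_0)\le0$, the ray need not reach negative energy. Let instead $v_\tau$ be the bubble with curvatures $(K(x_0),\tau)$, for $\tau>\sqrt{-\kappa}$, and write $\cE(\tau)=\cE(K(x_0),\tau)$. The energy is affine in the mean curvature, and $v_\tau$ is a critical point when the latter equals $\tau$. Hence
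\[
I_0(v_\tau)=\cE(\tau)+(H(x_0)-\tau)\,\cE'(\tau).
\]
By \eqref{E}, $\cE$ is strictly convex. So $I_0(v_\tau)\le\cE_*$, with equality only at $\tau=H(x_0)$. As $\tau\searrow\sqrt{-\kappa}$ we have $\cE'\to-\infty$ and $\cE=o(|\cE'|)$, so $I_0(v_\tau)\to-\infty$. As $\tau\to\infty$ we have $c\to0$ and $\beta\to1$, so $v_\tau$ can be joined to $0$ by a segment of small energy. This gives the path.

We shall construct non-negative functions $\varphi_\mu[w]\in H^1(M)$, continuous in $(c,\beta)$ and zero for $c=0$, such that
\begin{equation}\label{expansion}
I(\varphi_\mu[w])\le I_0(w)+\mu R(w)+o(\mu)\qquad\text{as }\mu\to0,
\end{equation}
uniformly along the path. Here $R$ will be continuous, with $R(v)<0$. This proves the lemma for small $\mu$: near $v$ we use the sign of $R$, and elsewhere the inequality $I_0<\cE_*$.

If $x_0\in\de M$, then in Fermi coordinates
\[
g^{ab}=\delta^{ab}+2x_n\pi^{ab}+O(|x|^2)\quad(a,b<n),\qquad\det g=1+O(|x|^2),
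\]
where the second fundamental form $(\pi^{ab})$ at $x_0$ is trace-free. Its average under horizontal rotations is zero.

\medskip
\emph{Step 2: $n\ge4$.} We are in the setting of Theorem \ref{t:all}, so $x_0\in\de M$. Let $\varphi_\mu=\zeta\mu^{-\frac{n-2}2}w(x/\mu)$, where $\zeta$ is supported in the chart and equals $1$ near $x_0$. The truncation, the term $s\varphi_\mu^2$ and the second-order terms of the coefficients contribute $O(\mu^2|\log\mu|)$. The terms linear in $\pi^{ab}$, $\nabla^Tk$ and $\nabla^Th$ vanish by symmetry. So \eqref{expansion} holds with
\[
R(w)=\frac{\de_\eta k(x_0)}{2^*}\int_{\R^n_+}x_nw^{2^*},
\]
and $R(v)<0$.

\medskip
\emph{Step 3: $n=3$.} We use the Green's function, as in \cite{Sc,ES,E2}. Put $\tilde s=s$ if $S>0$, and $\tilde s=\e>0$ if $S=0$. Let $G>0$ be the Neumann Green's function of $-\Delta+\tilde s$ with pole $x_0$, normalized by $|x|G\to1$. Then
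\begin{equation}\label{green}
G=|x|^{-1}+\phi(x)+\mathfrak a+O(|x|^{1/2}),
\end{equation}
and the expansion can be differentiated twice. Here $\mathfrak a$ is a constant, and $\phi$ is homogeneous of degree zero and linear in $\pi^{ab}$. At an interior point we use normal coordinates, and $\phi=0$.

To prove \eqref{green}, note that $-2x_3\pi^{ab}\de_a\de_b|x|^{-1}$ is homogeneous of degree $-2$ and has mean zero on the half sphere. It therefore equals $\Delta_{\R^3}\phi$ for a unique $\phi$ of degree zero with zero mean and zero Neumann data. Let $\zeta$ be radial, supported in the chart and equal to $1$ near $x_0$. The function $\omega=G-\zeta(|x|^{-1}+\phi)$ satisfies the Neumann condition and $(-\Delta+\tilde s)\omega=O(|x|^{-1})$. So $\omega\in W^{2,2}\subset C^{0,1/2}$, and scaled Schauder estimates give the bounds on the derivatives.

If $S=0$, then $(-\Delta+\e)\omega$ is bounded in $L^2$ as $\e\to0$, so $\omega$ has bounded oscillation. On the other hand $\e\int_MG$ is a positive constant. Hence $\mathfrak a\to+\infty$ as $\e\to0$.

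In the coordinates $z=x/|x|^2$, the metric $\hat g=G^4g$ has the form
\begin{equation}\label{AF}
\hat g_{jl}=(1+4\mathfrak a|z|^{-1})\delta_{jl}+\xi_{jl}(z)+O(|z|^{-3/2}).
\end{equation}
The tensor $\xi$ is homogeneous of degree $-1$ and depends linearly and equivariantly on $\pi^{ab}$. Thus every linear functional that is invariant under horizontal rotations vanishes on $\xi$.

If $S>0$, then $\hat g$ is asymptotically flat and scalar-flat, with minimal boundary. By the last remark its mass is a positive multiple of $\mathfrak a$. We use the positive mass theorem (\cite{SY}, \cite[Theorem 1.1 and Remark 1.1]{ABL}), on the oriented double cover if necessary. It states that an asymptotically flat three-manifold with non-negative scalar and boundary mean curvatures has non-negative mass in each end, and that the mass vanishes only for $\R^3$ and $\R^3_+$. So $\mathfrak a\ge0$, and $\mathfrak a>0$ unless $M$ is conformal to the ball.

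Define $w_\mu=\mu^{1/2}w(\mu\zeta z)$, extended as a constant outside the chart, and $\varphi_\mu=Gw_\mu$. Near $x_0$ we have $\varphi_\mu=|x|G\,\mu^{-1/2}w(x/\mu)$, so $\varphi_\mu$ is Lipschitz. Since $s\le\tilde s$, integration by parts gives
\[
I(\varphi_\mu)\le\frac12\int_M|\nabla w_\mu|_{\hat g}^2\,dV_{\hat g}-\frac16\int_Mkw_\mu^6\,dV_{\hat g}-\frac14\int_{\de M}hw_\mu^4\,dA_{\hat g}.
\]
A fixed compact subset of $M\setminus\{x_0\}$ contributes $O(\mu^2)$. On the end, insert \eqref{AF} and the Taylor expansions of $k$ and $h$, and rescale $z$ by $\mu$. The terms containing $\xi$ or tangential derivatives of $k,h$ vanish by symmetry. The remainders are $O(\mu^{3/2})$. We obtain \eqref{expansion} with
\[
R(w)=\mathfrak a\left[\int_{\R^3_+}\frac{|\nabla w|^2-k(x_0)w^6}{|z|}-\int_{\de\R^3_+}\frac{h(x_0)w^4}{|z|}\right]+\frac{\de_\eta k(x_0)}6\int_{\R^3_+}\frac{z_3}{|z|^2}w^6 .
\]
At an interior point only the first integral appears, taken over $\R^3$.

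Test the equation of $v$ with $v/|z|$. This shows that for $w=v$ the bracket equals
\[
-\frac12\int\nabla(v^2)\cdot\nabla|z|^{-1},
\]
which is $-\pi v(0)^2$ on the half-space and $-2\pi v(0)^2$ on $\R^3$.

If $S=0$, we fix $\e$ so small that $R(v)<0$. If $S>0$, then either $\mathfrak a>0$ and $\de_\eta k\le0$ (Theorem \ref{t:three}), or $x_0\in\de M$, $\mathfrak a\ge0$ and $\de_\eta k<0$ (Theorem \ref{t:all}). In both cases $R(v)<0$. \qed

\end{document}
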